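\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{spr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Necessary and sufficient Turing conditions\\ on large evolving manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Known Turing conditions on time-dependent domains follow one Laplace--Beltrami mode at a time, and so require eigenfunctions which do not move. We obtain conditions for any number of species and any smooth evolution of a compact manifold, including fast, anisotropic and spatially non-uniform growth. If $\eps$ is the ratio of the diffusion length to the size of the domain, the largest amplification of a perturbation over a bounded time interval equals an explicit local quantity up to an error $O(\eps^{1/2})$. This quantity comes from a linear ODE at each point and wave vector, together with a half-line problem at each boundary point. The associated exponent gives a necessary and sufficient condition for uniform exponential stability on domains which grow without bound, and it also governs the nonlinear problem. For two species and periodic evolution without boundary shear, we find the exact large-domain threshold for a growing Floquet mode. The boundary problem cannot be omitted: for every two-species Turing system and every smooth planar domain, some periodic area-preserving dilation damps all plane waves and yet produces an instability concentrated at the boundary.\\
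\\
keywords: Turing instability, evolving domains, non-uniform growth, anisotropy, boundary modes\\
\\
AMS Subject Classifications: 35B36, 35K57, 35B35, 92C15
\end{abstract}

\section{Introduction}

On a fixed domain, the linear theory of Turing's mechanism \cite{Turing} is well understood. An eigenfunction expansion leads to algebraic inequalities which are necessary for instability on any domain and sufficient on large ones \cite{Murray}. Tissues, however, grow and deform while they are being patterned. The resulting patterns depend on the rate of growth \cite{CGM}, its spatial distribution \cite{CHM}, curvature \cite{Plaza} and anisotropy \cite{KEV}. Early stability results treated slow isotropic growth \cite{MGM}, Lyapunov exponents \cite{HMS} and history dependence \cite{KG}.

Van Gorder, Klika and Krause \cite{VKK} removed the restriction to slow growth. Their main theorem concerns two species on a manifold which is dilated along the coordinate axes with spatially uniform dilution. It gives a differential inequality which is sufficient for the transient growth of one Laplace--Beltrami mode. This inequality was extended to general non-autonomous kinetics in \cite{VG}, and to concentration-dependent growth of an interval in \cite{KGW}. Approximate conditions for isotropic growth were proposed in \cite{LD}, and Liang and Zhao \cite{LZ} recently obtained Riccati criteria for time-periodic systems on a fixed domain. All of these criteria start from a decomposition into independent modes. The loss of this decomposition is identified in \cite{KGW} as the obstacle to analysing non-uniform growth in more than one dimension.

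Two other lines of work are close to ours. Local Turing conditions for a static heterogeneous interval were derived by WKBJ asymptotics in \cite{KKWG}. Small-diffusion limits for time-periodic systems are known in the cooperative case \cite{ZZ,GM}, where Turing instability does not occur. We know of no criterion, necessary or sufficient, for a general evolving manifold on which the modes are coupled.

We give such criteria here for any number of species. Theorem \ref{thm:main} determines the amplification of perturbations from above and below in terms of local problems. It extends the inequality of \cite{VKK} to general evolution (Corollary \ref{cor:ineq}) and supplies the matching stability statement. Like the classical conditions, ours are sharp when the domain is large compared with the diffusion length. If the domain grows without bound, they are sharp at late times whatever its initial size (Corollary \ref{cor:unb}). Theorem \ref{thm:nl} treats the nonlinear system, and Theorem \ref{thm:per} treats Floquet multipliers. Theorem \ref{thm:edge} shows that anisotropic evolution creates boundary instabilities which the interior dispersion relation misses. In particular, the modal reduction assumed in \cite{VKK} fails under anisotropic dilation on every smooth planar domain.

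Several of our tools come from other fields. ODEs on the cotangent bundle serve as instability criteria in fluid dynamics \cite{FV,LH}. Our localisation is a parabolic version of the IMS formula \cite{CFKS}, and the competition between an interior and a half-space model has a counterpart in surface superconductivity \cite{HM}. Traces are an established way to detect non-self-adjoint spectrum \cite{Sj}. The passage from linear to nonlinear instability adapts a standard bootstrap \cite{Henry,GH}. Shear flow in a channel is known to change Turing thresholds through Taylor dispersion \cite{Vasquez,BMK}; the boundary effect found here needs only one wall and a bounded strain.

In Sec.~\ref{sec2} we set up the model and the local problems. Sec.~\ref{sec3} contains the general criteria. Sec.~\ref{sec4} applies them to area-preserving dilations, and Sec.~\ref{sec5} discusses their scope.

\section{General model and local instability problems}\label{sec2}

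\subsection{Reaction-diffusion systems in material coordinates}

Let $\Omega$ be a compact connected smooth manifold of dimension $N\ge1$, with smooth and possibly empty boundary. Its points label material points, and the physical domain at time $t$ is $\Omega$ with the metric $\eps^{-2}g(t)$, where $0<\eps\le1$. Conservation of mass for $n$ species gives \cite{Plaza,VKK}
\begin{equation}\label{rd}
\pa_t u=\eps^2D\Delta_{g(t)}u-\sigma u+f(u),\qquad \sigma(x,t)=\pa_t\log\sqrt{\det g},
\end{equation}
with no-flux boundary conditions. Here $D=\mathrm{diag}(d_1,\dots,d_n)$ has positive entries and $f$ is smooth.

We write $g(t)=r(t)^2h(t)$. The scale factor $r$ is smooth and non-decreasing, with $r(0)=1$ and $\dot r/r$ bounded. The metric $h$ is smooth and carries all other deformation, including contraction. We assume that in a fixed finite atlas $h$, $h^{-1}$, $\pa_th$ and their spatial derivatives of each order are bounded for $t\ge0$. On a bounded time interval every smooth evolution has this form. The ratio of the diffusion length to the domain size at time $t$ is measured by
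\[
\eps_t=\eps/r(t).
\]

\subsection{Base state and linearisation}\label{sec:base}

The base state $U(x,t)$ solves the diffusionless equation $\pa_tU=-\sigma U+f(U)$ at each $x$. We assume that $U$ and its spatial derivatives are bounded. If $\sigma$ and $U$ depend only on time, then $U$ solves \eqref{rd} and is the base state of \cite{VKK}.

In general $U$ solves \eqref{rd} up to a small error. Let $y\ge0$ be a defining function for $\pa\Omega$, and take $\zeta\in C_c^\infty(\R)$ with $\zeta(0)=0$ and $\zeta'(0)=1$. Near $\pa\Omega$ put
\[
Z=-\eps_t\,\zeta(y/\eps_t)\,\frac{h^{-1}(dU,dy)}{h^{-1}(dy,dy)},
\]
and extend $Z$ using a fixed cut-off. Then $U+Z$ satisfies the boundary condition, and $Z$, $\pa_tZ$ and $\eps^2\Delta_g(U+Z)$ are uniformly $O(\eps_t)$. Hence $v=u-U-Z$ satisfies no-flux conditions and, while $|v|\le1$,
\begin{equation}\label{pert}
\pa_tv=\eps^2D\Delta_gv+Av+O(|v|^2+\eps_t),\qquad A(x,t)=f'(U)-\sigma I.
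\end{equation}
If $U$ is spatially uniform, then $Z=0$ and the term $\eps_t$ is absent. We denote by $S(t,s)$ the propagator of the linear no-flux problem
\begin{equation}\label{lin}
\pa_tv=\eps^2D\Delta_{g(t)}v+A(x,t)v .
\end{equation}
Unless indicated otherwise, norms are those of $L^2(\Omega,m)$ for a fixed smooth volume measure $m$. Thus $\|S(t,s)\|$ is the largest factor by which a perturbation is amplified between times $s$ and $t$.

\subsection{Interior and boundary problems}\label{sec:local}

For $x\in\Omega$ and a covector $\xi$ at $x$, let $\Phi_{x,\xi}(t,s)$ be the propagator of
\begin{equation}\label{ode}
\dot V=\big(A(x,t)-\rho(t)D\big)V,\qquad \rho(t)=\sum_{i,j}g^{ij}(x,t)\xi_i\xi_j .
\end{equation}

For $x\in\pa\Omega$, take coordinates in which $\Omega=\{y_N\ge0\}$ and write $\xi=(\eta,\xi_N)$. Completing the square gives
\[
\sum_{i,j}g^{ij}(x,t)\xi_i\xi_j=a(t)\big(\xi_N+b(t)\cdot\eta\big)^2+c(t,\eta).
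\]
Let $\Psi_{x,\eta}(t,s)$ be the propagator on $L^2(\R_+;\mathbb C^n)$ of
\begin{equation}\label{half}
\pa_tW=D\big[a(\pa_y+ib\cdot\eta)^2-c\big]W+A(x,t)W,\qquad (\pa_y+ib\cdot\eta)W\big|_{y=0}=0 .
\end{equation}
We define the \emph{local amplification} by
\begin{equation}\label{N}
\cN(t,s)=\max\Big\{\sup_{x,\xi}\|\Phi_{x,\xi}(t,s)\|,\ \sup_{x\in\pa\Omega,\,\eta}\|\Psi_{x,\eta}(t,s)\|\Big\}.
\end{equation}
It does not depend on $\eps$. By Plancherel's theorem, the supremum over $\xi$ is the norm of the propagator of \eqref{lin} on $\R^N$ with coefficients frozen at $x$. The supremum over $\eta$ is the corresponding norm on the half-space, and so is independent of the coordinates.

The vector $(b(t),1)$ points along the physical normal. We say that there is \emph{no boundary shear} if $\pa\Omega=\emptyset$ or if $b$ is independent of $t$ at every boundary point. This holds when $N=1$, and for any locally isotropic growth $g(t)=e^{\phi(x,t)}g(0)$. In the absence of boundary shear, multiplication by $e^{ib\cdot\eta y}$ followed by the cosine transform turns \eqref{half} into \eqref{ode}. The second supremum in \eqref{N} is then redundant.

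\subsection{Limitations of the modal criterion}

Let $n=2$, $B=A-\rho D$ and $A_{12}\neq0$. The first component $Y$ of a solution of \eqref{ode} satisfies
\begin{equation}\label{second}
\ddot Y+F\dot Y+HY=0,\qquad F=-\tr B-\frac{\dot A_{12}}{A_{12}},\qquad H=\det B-A_{12}\frac{d}{dt}\Big(\frac{B_{11}}{A_{12}}\Big).
\end{equation}
For uniform dilution and $\rho$ equal to an eigenvalue $\rho_k(t)$ of $-\eps^2\Delta_{g(t)}$, the criterion of \cite[Theorem 3.3]{VKK} is $H<0$, or the same inequality with the species exchanged.

This criterion has two limitations besides the restriction to two species. First, $H>0$ does not imply stability. The Mathieu equation $\ddot Y+(1+\alpha\cos2t)Y=0$ has exponentially growing solutions for small $\alpha>0$, so the converse in \cite[Theorem 3.2]{VKK} does not hold as stated. Second, the reduction to an ODE assumes that the eigenfunctions are independent of time in material coordinates. This is true for uniform isotropic growth and for the product domains simulated in \cite{VKK}. We show in Sec.~\ref{sec4} that it is false in general, even for dilations.

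\section{Instability criteria for general domain evolution}\label{sec3}

\subsection{Localisation principle}

Fix $T>0$ and consider a window $s\le t\le s+T$. Put $G=(r(s)/r(t))^2h^{-1}$, and let $\varpi$ be the density of the volume of $h(t)$ with respect to $m$. On the window, $G$ is uniformly elliptic and Lipschitz in $x$, with constants independent of $s$. We say that $z$ solves \eqref{lin} \emph{with forcing} $Q=(Q_0,Q_1)$ if, for all $\varphi\in H^1$,
\begin{multline}\label{weak}
\langle\pa_tz,\varphi\rangle+\int\Big[\eps_s^2\,G(D\nabla z,\nabla\varphi)-\eps_s^2\,G(\nabla\log\varpi,D\nabla z)\cdot\varphi-Az\cdot\varphi\Big]dm\\
=\int\big[Q_0\cdot\varphi+\eps_sQ_1\cdot\nabla\varphi\big]dm .
\end{multline}
The case $Q=0$ is the weak form of \eqref{lin}. Taking $\varphi=z$ and using the inequalities of Young and Gronwall gives
\begin{equation}\label{energy}
\sup_t\|z(t)\|^2+\int\|\eps_s\nabla z\|^2dt\le C_T\Big(\|z(s)\|^2+\int\|Q\|^2dt\Big).
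\end{equation}
The \emph{frozen problem at $x$} is obtained by evaluating $G$ and $A$ at $x$ and dropping the term in $\varpi$. It is posed on $\R^N$, or on the half-space if $x\in\pa\Omega$, and it also satisfies \eqref{energy}.

\begin{theorem}\label{thm:main}
For every $T>0$ there is a constant $C_T$ such that, for all $0<\eps\le1$ and $0\le s\le t\le s+T$,
\begin{equation}\label{main}
\big|\,\|S(t,s)\|-\cN(t,s)\,\big|\le C_T\,\eps_s^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Both terms are bounded on the window, so we may assume that $\delta=\eps_s^{1/2}$ is small. We use a finite atlas in which $m$ is Lebesgue measure. Such charts, including boundary charts, are obtained by replacing the last coordinate with the integral of the density along it.

Call $\chi$ a \emph{cut-off at $x$} if $0\le\chi\le1$, $|\nabla\chi|\le C/\delta$, and $\chi$ is supported within distance $C\delta$ of $x$. If the support avoids $\pa\Omega$, we associate with $\chi$ the frozen problem on $\R^N$. Otherwise we require $x\in\pa\Omega$ and use the half-space. For each component of $v$,
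\[
G(\nabla(\chi v),\nabla\varphi)-G(\nabla v,\nabla(\chi\varphi))=v\,G(\nabla\chi,\nabla\varphi)-\varphi\,G(\nabla v,\nabla\chi).
\]
On the support of $\chi$, the coefficients $G$ and $A$ differ from their frozen values by $O(\delta)$. Also $\eps_s|\nabla\chi|=O(\delta)$, and the term in $\varpi$ is a forcing of size $O(\eps_s)|\eps_s\nabla v|$. Consequently, if $v$ solves either the true or the frozen problem, then $\chi v$ solves the other one with a forcing which satisfies
\begin{equation}\label{transfer}
|Q|\le C_T\,\delta\,\mathbf 1_{\operatorname{supp}\chi}\,\big(|v|+\eps_s|\nabla v|\big).
\end{equation}

For the upper bound, choose cut-offs $\chi_j$ with $\sum_j\chi_j^2=1$ on $\Omega$ and with supports of bounded overlap. Let $S_j$ be the associated frozen propagators, so that $\|S_j\|\le\cN(t,s)$, and let $v$ solve \eqref{lin}. Apply \eqref{energy} to the difference between $\chi_jv$ and the frozen solution with the same initial value. Summing over $j$, and using \eqref{transfer} and then \eqref{energy} for $v$, we obtain
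\begin{equation}\label{ims}
\sum_j\|\chi_jv(t)-S_j\chi_jv(s)\|^2\le C_T\,\delta^2\|v(s)\|^2 .
\end{equation}
Since $\sum_j\|\chi_jv\|^2=\|v\|^2$, the triangle inequality in $\ell^2$ gives $\|v(t)\|\le(\cN(t,s)+C_T\delta)\|v(s)\|$.

For the lower bound, let $w$ solve a frozen problem at $x$. Take a partition $\sum_j\chi_j^2=1$ of $\R^N$ or the half-space, of mesh $\delta$ and bounded overlap. Each $\chi_j$ can be translated to a cut-off at $x$. If its support meets the boundary of the half-space, we translate it tangentially. Otherwise we translate it to the interior of $\Omega$, within $C\delta$ of $x$. The frozen equation has constant coefficients in space, so \eqref{transfer} applies to the translate of $\chi_jw$. By \eqref{energy},
\[
\|\chi_jw(t)\|\le\|S(t,s)\|\,\|\chi_jw(s)\|+e_j,\qquad \sum_je_j^2\le C_T\,\delta^2\|w(s)\|^2 .
\]
Thus $\|w(t)\|\le(\|S(t,s)\|+C_T\delta)\|w(s)\|$. Taking the supremum over $w$ and $x$ completes the proof.
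\end{proof}

By \eqref{energy}, a change of size $\kappa\le1$ in $A$ changes $S(t,s)$ by at most $C_T\kappa$. So \eqref{main} also holds for the linearisation about any exact solution within $O(\eps_s)$ of $U$. The theorem shows that, for any $L>0$, amplification by more than $L$ occurs on all large domains if $\cN(t,s)>L$, and on no large domain if $\cN(t,s)<L$.

The inequality of \cite{VKK} now applies at each point and wave vector, with no assumption on eigenfunctions or dilution.

\begin{corollary}\label{cor:ineq}
Let $n=2$ and $t\le s+T$. Suppose that for some $(x,\xi)$ we have $A_{12}\ne0$ and $\dot q+q^2+Fq+H\le0$ on $[s,t]$, where $q$ is a $C^1$ function. Put $V_2=(q-B_{11})/A_{12}$, evaluated at time $s$. Then
\[
\|S(t,s)\|\ge(1+V_2^2)^{-1/2}\exp\Big(\int_s^tq\Big)-C_T\,\eps_s^{1/2}.
\]
\end{corollary}

\begin{proof}
We use the comparison argument of \cite[Theorem 3.1]{VKK}. Solve \eqref{ode} with $V(s)=(1,V_2)$ and put $X=\dot Y-qY$. Then $X(s)=0$ and
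\[
\dot Y=qY+X,\qquad \dot X=-(F+q)X-(\dot q+q^2+Fq+H)Y .
\]
This system is cooperative, so $X\ge0$ and $Y(t)\ge\exp\int_s^tq$. Now apply \eqref{main}.
\end{proof}

\subsection{Long-time stability}

The function $\bar\cN(T)=\limsup_{s\to\infty}\cN(s+T,s)$ is submultiplicative and lies between $e^{-CT}$ and $e^{CT}$. Hence the \emph{local exponent}
\begin{equation}\label{gamma}
\gamma=\lim_{T\to\infty}\frac{\log\bar\cN(T)}{T}=\inf_{T>0}\frac{\log\bar\cN(T)}{T}
\end{equation}
exists and is finite.

\begin{corollary}\label{cor:unb}
Suppose that $r(t)\to\infty$, and fix any $\eps\in(0,1]$. Then $\limsup_{s\to\infty}\|S(s+T,s)\|=\bar\cN(T)$ for every $T$. There are $C,c>0$ with $\|S(t,s)\|\le Ce^{-c(t-s)}$ for all $t\ge s\ge0$ if and only if $\gamma<0$.
\end{corollary}

\begin{proof}
The first claim is \eqref{main} with $\eps_s\to0$. By the propagator property, uniform exponential decay is equivalent to $\limsup_s\|S(s+T,s)\|<1$ for some $T$. By \eqref{gamma}, this is equivalent to $\gamma<0$.
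\end{proof}

For the nonlinear problem we need pointwise estimates. For each fixed $t_0>0$, solutions of \eqref{lin} satisfy
\begin{equation}\label{moser}
|v(x,t)|\le C\eps_t^{-N/2}\sup_{t-t_0\le t'\le t}\|v(t')\|_{L^2(\mathcal B(x,\eps_t))},
\end{equation}
where $\mathcal B$ is a ball for the distance $d$ of the metric $h(0)$. In the interior, the H\"older seminorm of $v(x+\eps_t\,\cdot\,,t)$ on a small fixed ball obeys the same bound. These are the De Giorgi--Nash--Moser estimates for systems with diagonal principal part and bounded coefficients \cite[Chs.~III and VII]{LSU}, after rescaling by $\eps_t$ and even reflection at the boundary. Solutions of the adjoint equation are $\varpi$ times solutions of a backward equation of the form \eqref{lin}, with $A$ replaced by $A^T+\pa_t\log\varpi$. They therefore satisfy the same estimates with time reversed.

\begin{lemma}\label{lem:sup}
Suppose that $\dot r/r\to0$, and let $\kappa>0$. There are $C,s_0,\eps_0>0$ such that, if $t\ge s\ge s_0$ and $\eps_s\le\eps_0$, then
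\[
\|S(t,s)\|_{L^1\to L^1}+\|S(t,s)\|_{L^\infty\to L^\infty}\le Ce^{(\gamma+2\kappa)(t-s)} .
\]
\end{lemma}

\begin{proof}
Choose $T$ with $\bar\cN(T)<e^{(\gamma+\kappa)T}$. For $x_0\in\Omega$ and $\alpha\in(0,1)$, put
\[
\omega_t(x)=\big(1+\alpha\,d(x,x_0)/\eps_t\big)^{-N}.
\]
Then $\eps_t|\nabla\log\omega_t|\le C\alpha$, $|\pa_t\log\omega_t|\le N\dot r/r$ and $\|\omega_t\|\le C(\eps_t/\alpha)^{N/2}$. If $v$ solves \eqref{lin}, then on a window of length $T$ the function $z=\omega^{\pm1}v$ solves \eqref{lin} with forcing
\[
|Q|\le C_T(\alpha+\dot r/r)(|z|+\eps_s|\nabla z|).
\]
Fix $\alpha$ small, and take $s_0$ large and $\eps_0$ small. By \eqref{energy} and \eqref{main}, the propagator of $z$ over each such window has norm at most $e^{(\gamma+\kappa)T}$. Iterating, we find that uniformly in $x_0$
\begin{equation}\label{weighted}
\|\omega_t^{\pm1}S(t,s)\,\omega_s^{\mp1}\|\le Ce^{(\gamma+\kappa)(t-s)} .
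\end{equation}
For $t\ge s+1$, \eqref{moser} and the upper sign in \eqref{weighted} give
\[
|v(x_0,t)|\le C\eps_t^{-N/2}e^{(\gamma+\kappa)(t-s)}\|\omega_sv(s)\|\le C\Big(\frac{r(t)}{r(s)}\Big)^{N/2}e^{(\gamma+\kappa)(t-s)}\|v(s)\|_\infty .
\]
For large $s_0$, the factor involving $r$ is at most $e^{\kappa(t-s)}$. For $t\le s+1$ we use the scalar maximum principle and Gronwall's inequality. This proves the $L^\infty$ bound. The same argument for the adjoint equation, using the lower sign in \eqref{weighted}, gives the $L^1$ bound.
\end{proof}

\begin{theorem}\label{thm:nl}
Suppose that $\dot r/r\to0$, and let $\eps_\infty=\lim_{t\to\infty}\eps_t$.
\begin{enumerate}
\item[(i)] If $\gamma<0$, there are $\eps_0,\theta,c,C>0$ with the following property. If $\eps_\infty<\eps_0$ and $s$ is sufficiently large, then every solution of \eqref{rd} with $\|u(s)-U(s)\|_\infty\le\theta$ exists for all $t\ge s$ and satisfies
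\[
\|u(t)-U(t)\|_\infty\le Ce^{-c(t-s)}\|u(s)-U(s)\|_\infty+C\eps_s .
\]
The last term is absent if $U$ is spatially uniform.
\item[(ii)] If $\gamma>0$, there is $\theta>0$ such that for every $\delta>0$ there is $\eps_0>0$ with the following property. If $\eps_\infty<\eps_0$, then there are arbitrarily large $s$ and solutions of \eqref{rd} with
\[
\|u(s)-U(s)\|_\infty\le\delta,\qquad \|u(t)-U(t)\|_\infty\ge\theta\quad\text{for some }t>s .
\]
\end{enumerate}
In particular, if $r\to\infty$ then both conclusions hold for every initial domain size.
\end{theorem}

\begin{proof}
(i) Choose $\kappa$ with $\gamma+2\kappa=-2c<0$. By Duhamel's formula for \eqref{pert} and Lemma \ref{lem:sup},
\[
\|v(t)\|_\infty\le Ce^{-2c(t-s)}\|v(s)\|_\infty+C\int_s^te^{-2c(t-t')}\big(\|v(t')\|_\infty^2+\eps_s\big)dt' .
\]
As long as $\|v\|_\infty\le\min\{1,c/C\}$, Gronwall's inequality gives $\|v(t)\|_\infty\le Ce^{-c(t-s)}\|v(s)\|_\infty+C'\eps_s$. For small $\theta$ and $\eps_0$, this bound keeps $v$ in the stated range for all time. Since $Z=O(\eps_s)$, the claim follows.

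(ii) Use Lemma \ref{lem:sup} with $\gamma+2\kappa=9\gamma/8$. For each $T$, \eqref{gamma} provides arbitrarily large $s$ with $\cN(s+T,s)\ge\frac34e^{\gamma T}$. If $\eps_s$ is small in terms of $T$, then $\|S(s+T,s)\|\ge\frac12e^{\gamma T}$. The Riesz--Thorin inequality and the $L^1$ bound now give
\[
\|S(s+T,s)\|_{L^\infty\to L^\infty}\ge ce^{7\gamma T/8},
\]
with $c$ independent of $T$. After decreasing $c$, there is thus a real solution $w$ of \eqref{lin}, with continuous initial value, such that $\|w(s)\|_\infty=1$ and $\|w(s+T)\|_\infty\ge ce^{7\gamma T/8}$.

Put $\beta=3\gamma/4$, and let $t_*$ maximise $e^{-\beta(t-s)}\|w(t)\|_\infty$ on $[s,s+T]$. Then $\|w(t_*)\|_\infty\ge ce^{\gamma T/8}$. Rescale $w$ so that $\|w(t_*)\|_\infty=2\theta$. We then have
\[
\|w(s)\|_\infty\le C\theta e^{-\gamma T/8},\qquad \|w(t)\|_\infty\le2\theta e^{-\beta(t_*-t)}\quad(s\le t\le t_*).
\]
Solve \eqref{pert} with $v(s)=w(s)$. Note that $2\beta>9\gamma/8$. So, as long as $\|v(t)\|_\infty\le4\theta e^{-\beta(t_*-t)}$, Duhamel's formula gives
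\[
\|v(t)-w(t)\|_\infty\le C_1\theta^2e^{-2\beta(t_*-t)}+C_T\eps_s ,
\]
with $C_1$ independent of $T$. Fix $\theta\le\frac14$ with $C_1\theta\le\frac14$. Next choose $T$ so that $\|w(s)\|_\infty\le\delta/2$. Finally take $\eps_s$ so small that $C_T\eps_s\le\frac14\theta e^{-\beta T}$ and $|Z|\le\frac12\min\{\delta,\theta\}$. The difference $v-w$ is then at most $\frac12\theta e^{-\beta(t_*-t)}$, so the assumed bound on $v$ persists up to $t_*$. Hence $\|v(t_*)\|_\infty\ge3\theta/2$, which proves the claim.
\end{proof}

As an example, consider uniform isotropic growth with $r\to\infty$ and $\dot r/r\to0$, such as linear growth. Suppose that $U(t)$ tends to an equilibrium with stable Jacobian $J$. On late windows \eqref{ode} converges to the autonomous equation, so $\gamma$ is the largest real part of an eigenvalue of $J-\rho D$ over all $\rho\ge0$. Each fixed mode has $\rho_k(t)\to0$ and eventually decays, which is why the modal analysis in \cite{VKK} finds no instability at large times. Nevertheless, if $J$ and $D$ satisfy the classical Turing conditions, then arbitrarily small perturbations introduced late enough grow to a fixed size.

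\subsection{Periodic evolution}

Now let $r\equiv1$, and let $h$ and $U$ have period $\tau$. Write $K=S(\tau,0)$, and let $\spr$ denote the spectral radius. We abbreviate $\Phi_{x,\xi}(\tau,0)$ to $\Phi_{x,\xi}$, and likewise for $\Psi$. Define
\[
R_{\rm int}=\sup_{x,\xi}\spr\Phi_{x,\xi},\qquad R=\max\Big\{R_{\rm int},\ \sup_{x,\eta}\spr\Psi_{x,\eta}\Big\}.
\]
Let $R_c$ be the supremum of the moduli of the non-real eigenvalues of the matrices $\Phi_{x,\xi}$, with $R_c=0$ if there are none.

Large amplification over a long but finite time does not by itself imply a growing Floquet mode, since $K$ is not normal. Part (ii) of the next result closes this gap.

\begin{theorem}\label{thm:per}
\begin{enumerate}
\item[(i)] We have $\gamma=\tau^{-1}\log R$ and $\limsup_{\eps\to0}\spr K\le R$. If there is no boundary shear, then $R=R_{\rm int}$.
\item[(ii)] If $R_c<R_{\rm int}$, then $\liminf_{\eps\to0}\spr K\ge R_{\rm int}$.
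\end{enumerate}
The bounds on $\spr K$ remain true if $A$ is replaced in \eqref{lin} by periodic coefficients which converge to it uniformly as $\eps\to0$.
\end{theorem}

\begin{proof}
(i) By \eqref{energy}, the local monodromy operators depend continuously in norm on $(x,\xi)$ and $(x,\eta)$. Their norms tend to zero as $|\xi|$ or $|\eta|$ tends to infinity. For such an operator $M$, the quantities $\|M^{2^j}\|^{2^{-j}}$ are continuous in the parameters and decrease to $\spr M$. By compactness, their suprema converge to the supremum of the spectral radii. Hence $\cN(\ell\tau,0)^{1/\ell}\to R$, and periodicity gives $\gamma=\tau^{-1}\log R$. Without boundary shear, $\cN$ is the interior supremum, so the same limit is $R_{\rm int}$. Finally, $\spr K\le\|K^\ell\|^{1/\ell}$, and for fixed $\ell$ the right side tends to $\cN(\ell\tau,0)^{1/\ell}$ by Theorem \ref{thm:main}.

(ii) We first show that, for fixed $\ell\ge2$,
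\begin{equation}\label{trace}
\lim_{\eps\to0}(2\pi\eps)^N\tr K^\ell=I_\ell:=\int_{T^*\Omega}\tr\Phi_{x,\xi}^\ell\,dx\,d\xi .
\end{equation}
Write $K^\ell$ as the product of the propagators over the two halves of $[0,\ell\tau]$, with kernels $k_2$ and $k_1$. By \eqref{moser} and its adjoint version, $k_2(x,\cdot)$ and $k_1(\cdot,x)$ have $L^2$ norm at most $C_\ell\eps^{-N/2}$. Both factors are therefore Hilbert--Schmidt. The kernel $k(x,x')=\int k_2(x,x'')k_1(x'',x')\,dm(x'')$ of $K^\ell$ is bounded by $C_\ell\eps^{-N}$, and $\tr K^\ell=\int\tr k(x,x)\,dm$.

Fix an interior point $x$. By the H\"older estimates, the functions $\eps^Nk(x+\eps X,x+\eps X')$ are equicontinuous on compact sets of $(X,X')$. For $\varphi\in C_c^\infty(\R^N)$, apply \eqref{transfer} to the frozen solution with initial value $\varphi((\cdot-x)/\eps)$, using a cut-off equal to one within $\eps^{1/2}$ of $x$. With \eqref{energy}, this shows that the rescaled kernels converge weakly to the frozen kernel
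\[
(2\pi)^{-N}\int e^{i\xi\cdot(X-X')}\,\Phi_{x,\xi}^\ell\,d\xi .
\]
By equicontinuity they converge pointwise. Setting $X=X'=0$ and using dominated convergence in $x$ proves \eqref{trace}.

Let $\nu_j$ be the eigenvalues of $K$. Weyl's inequality and Lidskii's theorem \cite{Simon} give $\sum_j|\nu_j|^2\le\|K\|_{\rm HS}^2$ and $\tr K^\ell=\sum_j\nu_j^\ell$. By \eqref{moser}, $\|K\|_{\rm HS}^2\le C\eps^{-N}$. Hence $|\tr K^\ell|\le C\eps^{-N}(\spr K)^{\ell-2}$, with $C$ independent of $\ell$, and so
\begin{equation}\label{Iup}
|I_\ell|\le C\Big(\liminf_{\eps\to0}\spr K\Big)^{\ell-2}.
\end{equation}

Now take $R_c<R'<R_{\rm int}$ and $\ell$ even. Real eigenvalues of $\Phi_{x,\xi}$ contribute non-negatively to $I_\ell$. On a non-empty open set of $(x,\xi)$ there is an eigenvalue of modulus greater than $R'$, and it is real. Since $\int\|\Phi_{x,\xi}\|^2dx\,d\xi<\infty$, the non-real eigenvalues contribute at least $-CR_c^{\ell-2}$. Thus $I_\ell\ge cR'^{\,\ell}-CR_c^{\ell-2}$. Comparing with \eqref{Iup} as $\ell\to\infty$ gives $\liminf\spr K\ge R'$, and (ii) follows.

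A uniformly small change of $A$ adds only an $o(1)$ term to the coefficient in \eqref{transfer}, which proves the last assertion.
\end{proof}

For two species, the condition on $R_c$ holds automatically in the unstable case.

\begin{corollary}\label{cor:two}
Let $n=2$, and suppose that $\int_0^\tau\tr A(x,t)\,dt<0$ for all $x$, as is the case when the kinetics are linearly stable. Put
\begin{equation}\label{Theta}
\Theta=\sup_{x,\xi}\big\{|\tr\Phi_{x,\xi}|-1-\det\Phi_{x,\xi}\big\}.
\end{equation}
If $\Theta>0$, then $\spr K>1$ for all sufficiently small $\eps$. If there is no boundary shear, then $\Theta>0$ implies $\spr K\to R_{\rm int}$, and $\Theta<0$ implies $\spr K<1$ for all sufficiently small $\eps$.
\end{corollary}

\begin{proof}
By Liouville's formula, $0<\det\Phi_{x,\xi}\le\max_x\exp\int_0^\tau\tr A\,dt<1$. Non-real eigenvalues have modulus $(\det\Phi_{x,\xi})^{1/2}$, so $R_c<1$. In terms of the eigenvalues $\mu_1,\mu_2$, the expression in braces is $-\min_\pm(1\pm\mu_1)(1\pm\mu_2)$. Hence $\Theta>0$ gives $R_{\rm int}>1$. If $\Theta<0$, every $\spr\Phi_{x,\xi}$ is less than one, and $R_{\rm int}<1$ because the supremum is attained. Now apply Theorem \ref{thm:per}.
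\end{proof}

For a static domain and a stable equilibrium, $\Theta>0$ says that $\det(J-\rho D)<0$ for some $\rho$. This is the classical Turing condition. If $A_{12}\neq0$ and the inequality $H<0$ of \cite{VKK} holds over a whole period at some $(x,\xi)$, then $\Theta>0$. Indeed, the cooperative system in the proof of Corollary \ref{cor:ineq}, with $q=0$, then has a non-negative monodromy matrix whose first diagonal entry exceeds one.

\section{Application to dilations which conserve area}\label{sec4}

We now show that the boundary problem in \eqref{N} is needed even in the simplest anisotropic setting of \cite{VKK}. Let $\Omega\subset\R^2$ be the closure of a bounded domain with smooth boundary, moving according to
\begin{equation}\label{dil}
X=\eps^{-1}\big(z(t)^{-1/2}x_1,\ z(t)^{1/2}x_2\big).
\end{equation}
A disk, for example, becomes an ellipse of constant area. Here $g^{-1}=\mathrm{diag}(z,1/z)$ and $\sigma=0$. We take $m$ to be Lebesgue measure and $U$ to be an equilibrium with Jacobian $J$, and we assume the classical Turing conditions
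\begin{equation}\label{turing}
\tr J<0<\det J,\qquad d_2J_{11}+d_1J_{22}>2\sqrt{d_1d_2\det J}.
\end{equation}
They imply $J_{12}J_{21}<J_{11}J_{22}<0$, so we may choose units of concentration in which $J_{21}=-J_{12}$.

\begin{theorem}\label{thm:edge}
For every $J$ and $D$ satisfying \eqref{turing}, there is a smooth positive periodic function $z(t)$ with the following properties.
\begin{enumerate}
\item[(a)] Every plane wave decays: $\|\Phi_{x,\xi}\|\le\frac12$ for all $\xi$. Consequently $\|K\|\le\frac12$ on every rectangle with sides parallel to the axes, for every $\eps$.
\item[(b)] On every smooth bounded planar domain, $K$ has a real eigenvalue of modulus at least $2$ for all sufficiently small $\eps$.
\item[(c)] On such a domain, every eigenfunction $v$ whose eigenvalue has modulus at least one satisfies
\[
\|v\|_{L^2(\{d(x,\pa\Omega)>C\eps^{1/2}\})}\le C\eps^{1/2}\|v\| .
\]
\end{enumerate}
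\end{theorem}

The domain will pause at a sequence of shapes. No plane wave lies in the unstable band for more than two of these shapes. An oblique boundary, however, scatters the unstable waves of each shape into those of the next.

\begin{proof}
\emph{Step 1: the static dispersion relation.} Let $B(\rho)=J-\rho D$, and let $\lambda(\rho)$ be the largest real part of its eigenvalues. By \eqref{turing}, $\lambda_*=\max_{\rho\ge0}\lambda(\rho)>0$ and $\lambda(0)<0$. Since $\tr B<0$, the leading eigenvalue is real and simple wherever $\lambda>0$. The quadratic $\det(B(\rho)-\lambda_*)$ is non-negative for $\rho\ge0$ and vanishes at each maximiser of $\lambda$. There is therefore exactly one maximiser $\rho_*>0$.

With $\Sigma=\pm\mathrm{diag}(1,-1)$, the matrix $\Sigma B(\rho)$ is symmetric. Near $\rho_*$, the leading spectral projection is thus $\Pi(\rho)=e(\rho)e(\rho)^T\Sigma$. Here $e(\rho)$ is a continuous real eigenvector, and we choose the sign of $\Sigma$ so that $e^T\Sigma e=1$.

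For $2\times2$ matrices, $\|e^{TB}\|\le(1+T\|B\|)e^{T\lambda}$. For large $\rho$ we have $\|e^{TB(\rho)}\|\le e^{-T}$. It follows that there are $0<\rho_-<\rho_+$ and $c_0>0$ such that
\begin{equation}\label{b1}
\|e^{TB(\rho)}\|\le Ce^{\lambda_*T}\quad(\rho\ge0),\qquad \|e^{TB(\rho)}\|\le Ce^{-c_0T}\quad(\rho\notin[\rho_-,\rho_+]).
\end{equation}
Moreover, for each small closed interval $I$ centred at $\rho_*$ there is $c_I\in(0,\lambda_*)$ such that
\begin{equation}\label{b2}
\big\|e^{TB(\rho)}-\mathbf 1_I(\rho)e^{T\lambda(\rho)}\Pi(\rho)\big\|\le Ce^{(\lambda_*-c_I)T}\qquad(\rho\ge0).
\end{equation}

\emph{Step 2: the evolution and its plane waves.} Fix $\Lambda>2\rho_+/\rho_-$ and an integer $p$ with $(2p-4)c_0>4\lambda_*$. Put $z_j=\Lambda^j$. Over one period, $z(t)$ takes the values
\[
z_1,\ z_2,\ \dots,\ z_p,\ z_p,\ \dots,\ z_2,\ z_1,
\]
each for a time $T$. Distinct successive values are joined by smooth monotone transitions of duration $\delta\le1$, chosen so that $z(\tau-t)=z(t)$. The propagator of a transition has norm at most $e^{\|J\|}$, whether for \eqref{lin}, \eqref{ode} or \eqref{half}. We shall choose $T$ large, then $\delta$ small, then $\eps$ small. The constants $C$ and $c$ in Steps 2--4 are independent of these three parameters.

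A plane wave has $\rho=z\xi_1^2+\xi_2^2/z$. If $\rho\in[\rho_-,\rho_+]$, then one of the two terms lies in $[\rho_-/2,\rho_+]$. By the choice of $\Lambda$, each term does so for at most one of the values $z_j$. So at most four of the $2p$ pauses have $\rho\in[\rho_-,\rho_+]$, and \eqref{b1} gives
\[
\|\Phi_{x,\xi}\|\le Ce^{(4\lambda_*-(2p-4)c_0)T}\le\tfrac12
\]
for large $T$. On an aligned rectangle, products of cosines form an orthogonal basis of modes obeying \eqref{ode}. This proves (a).

\emph{Step 3: amplification on the half-line.} At a point $x$ where $x_1+x_2$ is minimal on $\Omega$, the inward normal is $(1,1)/\sqrt2$. In the corresponding rotated coordinates, the coefficients of \eqref{half} during the $j$th pause are
\[
a_j=\frac{z_j+z_j^{-1}}2,\qquad b_j=\frac{z_j-z_j^{-1}}{z_j+z_j^{-1}},\qquad c_j=\frac{\eta^2}{a_j}.
\]
Both $a_j$ and $b_j$ increase strictly with $j$. The unitary map
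\[
(\cF_jW)(k)=\sqrt{2/\pi}\int_0^\infty\cos(ky)\,e^{ib_j\eta y}\,W(y)\,dy
\]
turns the propagator $E_j$ of this pause into multiplication by $e^{TB(\rho_j(k))}$, where $\rho_j(k)=a_jk^2+\eta^2/a_j$.

Put $\beta_j=(b_{j+1}-b_j)\eta$. The distribution $\int_0^\infty e^{i\alpha y}dy$ equals $i/\alpha$ for $\alpha\ne0$. Hence, away from the lines $\beta_j\pm k\pm k'=0$, the operator $\cF_{j+1}\cF_j^*$ has the smooth kernel
\[
O_j(k,k')=\frac{i}{2\pi}\sum_{\pm,\pm}\frac1{\beta_j\pm k\pm k'}
=\frac{2i}{\pi}\,\frac{\beta_j(\beta_j^2-k^2-k'^2)}{(\beta_j^2-(k+k')^2)(\beta_j^2-(k-k')^2)} .
\]
For small $\eta>0$, let $k_j>0$ solve $\rho_j(k_j)=\rho_*$. As $\eta\to0$ we have $0\ne\beta_j\to0$, while the $k_j$ tend to the distinct positive numbers $\sqrt{\rho_*/a_j}$. We may therefore fix $\eta$ so that every $O_j(k_{j+1},k_j)$ is finite and non-zero.

First consider instantaneous transitions, with monodromy $\Psi^0=E_1\cdots E_pE_p\cdots E_1$. Let $I_j=\{k>0:\rho_j(k)\in I\}$. By \eqref{b1} and \eqref{b2}, replacing each $E_j$ with
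\[
\cF_j^*\,\mathbf 1_{I_j}\,e^{T\lambda(\rho_j)}\,\Pi(\rho_j)\,\cF_j
\]
changes $\Psi^0$ by at most $Ce^{(2p\lambda_*-c_I)T}$. Apply the new product to $\cF_1^*\mathbf 1_{I_1}e(\rho_*)$, and pair the result with $\cF_1^*\mathbf 1_{I_1}\Sigma e(\rho_*)$. We obtain an integral
\[
\int e^{T\phi(\mathbf k)}\,\omega(\mathbf k)\,d\mathbf k
\quad\text{over}\quad I_1\times\dots\times I_{p-1}\times I_p\times I_{p-1}\times\dots\times I_1 .
\]
For small $I$, the phase $\phi$ is real and continuous, and the amplitude $\omega$ is continuous and independent of $T$. At the interior point $\mathbf k_*=(k_1,\dots,k_p,\dots,k_1)$ we have
\[
\phi(\mathbf k_*)=2p\lambda_*,\qquad \omega(\mathbf k_*)=\prod_{j=1}^{p-1}|O_j(k_{j+1},k_j)|^2>0 .
\]
The second identity holds because $\cF_j\cF_{j+1}^*$ is the adjoint of $\cF_{j+1}\cF_j^*$ and $\Pi(\rho_*)e(\rho_*)=e(\rho_*)$. Fix $I$ so small that $\operatorname{Re}\omega\ge\omega(\mathbf k_*)/2$ throughout. Restricting to a neighbourhood of $\mathbf k_*$ shows that the real part of the integral is at least $ce^{(2p\lambda_*-c_I/4)T}$. For large $T$, therefore,
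\[
\|\Psi^0\|\ge M_T:=e^{(2p\lambda_*-c_I/2)T}.
\]

By the energy estimate, a transition changes a function $W\in H^1(\R_+)$ by at most $C\delta^{1/2}\|W\|_{H^1}$ in $L^2$. The transition propagators are uniformly bounded, so they converge strongly to the identity as $\delta\to0$. Thus $\|\Psi_{x,\eta}\|\ge M_T/2$ for small $\delta$. All choices so far are independent of $\Omega$. Theorem \ref{thm:main} now gives
\begin{equation}\label{Kbig}
\|K\|\ge M_T/4\qquad\text{for all sufficiently small }\eps .
\end{equation}

\emph{Step 4: from amplification to an eigenvalue.} On $L^2(\Omega;\mathbb C^2)$ define the indefinite Hermitian form $[u,v]=\langle\Sigma u,v\rangle$. We use the stability of spectrum of definite type (compare \cite{LMM}), which we prove directly in the form needed. Let $L(t)=-\eps^2\Delta_{g(t)}$ with no-flux conditions. Each generator $J-L(t)D$ is self-adjoint for $[\cdot,\cdot]$. Because $z(\tau-t)=z(t)$, so is $K$.

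The operator $P=\mathbf 1_I(L(0))\,\Pi(L(0))$ is a projection of finite rank, self-adjoint for $[\cdot,\cdot]$, with $\|P\|\le C$. Since $e^T\Sigma e=1$, the form $[\cdot,\cdot]$ is an inner product on the range of $P$, uniformly equivalent to that of $L^2$. We have $K=EK'E$, where $E=e^{TB(L(0))}$ commutes with $P$ and $\|K'\|\le Ce^{(2p-2)\lambda_*T}$. By \eqref{b2}, the blocks
\[
K_{12}=PK(1-P),\qquad K_{21}=(1-P)KP,\qquad K_{22}=(1-P)K(1-P)
\]
have norm at most $CM_Te^{-c_IT/2}$. For large $T$, \eqref{Kbig} then shows that $K_{11}=PKP$ has norm at least $M_T/8$. Being self-adjoint on the range of $P$, it has a real eigenvalue $\nu$ of largest modulus, with $|\nu|\ge cM_T$.

Suppose that $\nu>0$; the other case is symmetric. For real $\mu\in[\nu/2,2\nu]$, the operator
\[
\mathcal S(\mu)=K_{11}+K_{12}(\mu-K_{22})^{-1}K_{21}
\]
is self-adjoint on the range of $P$. For large $T$ it differs from $K_{11}$ by at most $\nu/4$ in the norm defined by $[\cdot,\cdot]$. Its largest eigenvalue is thus a continuous function of $\mu$ with values in $[3\nu/4,5\nu/4]$, and so equals $\mu$ for some $\mu$. If $v_1$ is a corresponding eigenvector, then $v_1+(\mu-K_{22})^{-1}K_{21}v_1$ is an eigenvector of $K$ with eigenvalue $\mu\ge cM_T/2$. For large $T$ this proves (b).

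\emph{Step 5: concentration.} Apply \eqref{ims} to an eigenfunction $v$ whose eigenvalue has modulus at least one. For the cut-offs whose supports avoid $\pa\Omega$, part (a) gives $\|S_j\|\le\frac12$. Summing over these cut-offs, we obtain $\sum\|\chi_jv\|^2\le C\eps\|v\|^2$. The remaining cut-offs are supported within $C\eps^{1/2}$ of the boundary. This proves (c).
\end{proof}

\begin{corollary}
No smooth bounded planar domain has an orthonormal basis of no-flux eigenfunctions which is independent of time under the dilation of Theorem \ref{thm:edge}.
\end{corollary}

\begin{proof}
A fixed normalised eigenfunction $\psi$ would have eigenvalue $z\xi_1^2+\xi_2^2/z$ for $-\eps^2\Delta_g$, where $\xi_j=\eps\|\pa_j\psi\|$. Given such a basis, part (a) would imply $\|K\|\le\frac12$ for every $\eps$. This contradicts (b).
\end{proof}

\section{Discussion}\label{sec5}

We have replaced the Laplace--Beltrami spectrum by local data, namely the ODE \eqref{ode} and the half-line problem \eqref{half}. These determine the transient amplification on a large evolving manifold, and their exponent $\gamma$ separates stability from instability. Compared with the main theorem of \cite{VKK}, the conditions are necessary as well as sufficient, allow any number of species, and cover non-uniform dilution and coupled modes. They also apply to the nonlinear system. When there is no boundary shear, only ODEs need to be solved.

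Theorem \ref{thm:edge} shows that rectangles aligned with the axes of dilation are a misleading test case for anisotropic growth. The same kinetics and the same deformation can be stable on all such rectangles and unstable on all large disks. On the disk, the growing modes lie along the boundary.

The results have some limits. They require a domain which is large or becomes large, and they leave open the borderline cases $\gamma=0$ and $\Theta=0$. On a small domain with stationary eigenfunctions, the modal criterion of \cite{VKK} remains the appropriate tool. Theorem \ref{thm:nl} assumes $\dot r/r\to0$, although the linear results allow exponential growth, and it does not identify the pattern which finally forms. For periodic evolution, we have not determined the limit of $\spr K$ when the dominant interior multipliers are non-real, or in general when the boundary dominates; in those cases Theorem \ref{thm:nl} still applies if $R\neq1$. Domains with corners, higher-order operators and concentration-dependent growth are natural next cases, each of which would need its own local problems.

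\end{document}
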